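\documentclass[12pt]{amsart}
\usepackage[margin=2.55cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\title{Weighted Projective Degenerations of Projective Three-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeVleming has conjectured that the weighted projective spaces with a $\QQ$-Gorenstein smoothing to $\PP^3$ form two explicit families. We prove this for all smoothings whose Milnor fibres at the coordinate points have third Betti number zero. With no hypothesis on the smoothing, we prove it when one of the weights is $1$ and when the largest weight is coprime to two of the others.
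\end{abstract}

\maketitle

\section{Introduction}

A natural question about a Fano manifold is which weighted projective spaces it can degenerate to. For $\PP^2$ the answer is due to Hacking--Prokhorov \cite{HP}, following work of Manetti \cite{Manetti}: the $\QQ$-Gorenstein degenerations of this kind are the planes $\PP(a^2,b^2,c^2)$ with $a^2+b^2+c^2=3abc$. For $\PP^3$ two infinite families are known \cite{DeVleming,DLT,CL}:
\begin{align}
&\PP(a^2,b^2,c^2,abc) && \text{where } a^2+b^2+c^2=3abc, \label{eq:P2type}\\
&\PP(a^2,b^2,2c^2,4abc) && \text{where } a^2+b^2+2c^2=4abc. \label{eq:Qtype}
\end{align}
They come from degenerations of a plane and of a quadric surface respectively. DeVleming has conjectured that, up to reordering the weights, there are no others. Comparing anticanonical degrees gives the equation $(\sum w_i)^3=64\prod w_i$ for the weights, which is studied by DeVleming--Li--Torres \cite{DLT}, but this has further solutions. Chen--Lee \cite{CL} obtained a second equation from the Hilbert polynomial, assuming that the singularities in codimension two are of type $A$, and confirmed the conjecture in a number of special cases.

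We prove the following.

\begin{thm}\label{thm:main}
Let $X=\PP(w_0,w_1,w_2,w_3)$ be well-formed, and suppose that $X$ has a $\QQ$-Gorenstein smoothing to $\PP^3$. Then $h=\frac14\sum w_i$ is an integer. The variety $X$ is of the form \eqref{eq:P2type} or \eqref{eq:Qtype} if any one of the following holds:
\begin{itemize}
\item[(a)] one of the weights is $1$;
\item[(b)] the largest weight is coprime to two of the others;
\item[(c)] for each $k$, the integer $w_k/\gcd(w_k,h)$ divides one of the other weights;
\item[(d)] at each non-Gorenstein point where two singular curves of $X$ meet, the Milnor fibre $M$ of the smoothing has $b_3(M)=0$.
\end{itemize}
\end{thm}

Conversely, both families satisfy (c), and they satisfy (d) vacuously. In the degenerations of $\PP^2$ above, every Milnor fibre is a rational homology ball \cite{Manetti,HP}. Part (d) therefore contains the classification of the three-dimensional degenerations with that property at the coordinate points. Part (a) completes the classification for the spaces $\PP(1,a,b,c)$: see Corollary~\ref{cor:one}.

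We do not prove DeVleming's conjecture in full. What remains is to exclude the configuration described in Remark~\ref{rmk:remaining}.

The proof has three steps. In \S\ref{sec:numerical} we use the topology of the smoothing to factor the weights along the edges of a directed graph on four vertices. We also show that the identity of Chen--Lee, suitably written, holds with no assumption on the singularities. In \S\ref{sec:solving} we solve the resulting pair of equations in cases (a)--(c). In \S\ref{sec:Milnor} we show that (d) implies (c).

\section{Numerical Constraints on the Weights}\label{sec:numerical}

We work over $\CC$. Recall that $X=\PP(w_0,w_1,w_2,w_3)$ is \emph{well-formed} if no prime divides three of the weights. A \emph{$\QQ$-Gorenstein smoothing to $\PP^3$} is a flat projective morphism $\X\to B$ to a smooth pointed curve such that the central fibre is $X$, the other fibres are isomorphic to $\PP^3$, and $K_\X$ is $\QQ$-Cartier. We fix such a smoothing and a local parameter $t$ on $B$.

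\begin{notation}
The indices $i,j,k,l$, when used together, satisfy $\{i,j,k,l\}=\{0,1,2,3\}$. We write $p_k\in X$ for the $k$th coordinate point, and $g_{kl}=\gcd(w_k,w_l)$. The six integers $g_{kl}$ are pairwise coprime.
\end{notation}

\subsection{The Limit of a Hyperplane}\label{sec:hyperplane}

By Tsen's theorem the generic fibre of $\X\to B$ is a projective space. Let $\cH\subset\X$ be the closure of a hyperplane in it. The fibres are integral, so $K_\X+4\cH$ is linearly equivalent to a combination of fibres, and $\cH$ is $\QQ$-Cartier.

\begin{lem}\label{lem:Hilbert}
We have $\sum w_i=4h$ for an integer $h$, and $\cO_\X(n\cH)|_X\cong\cO_X(nh)$ for all $n$. For $n\geq0$ there are exactly $\binom{n+3}{3}$ monomials of weighted degree $nh$. In particular $w_0w_1w_2w_3=h^3$.
\end{lem}

\begin{proof}
By inversion of adjunction \cite[Theorem~5.50]{KM}, $\X$ is klt. On a klt variety the sheaf associated to a $\QQ$-Cartier Weil divisor is Cohen--Macaulay \cite[Corollary~5.25]{KM}. Thus $\cO_\X(n\cH)$, which is flat over $B$, restricts to a reflexive sheaf of rank one on $X$. On the smooth locus of $X$ this sheaf is $\cO(nh)$, where $4h=\sum w_i$ by adjunction. Hence it is $\cO_X(nh)$.

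Euler characteristics are constant in flat families, and $\cO_X(nh)$ has no higher cohomology for $n\geq 0$. This gives the number of monomials. That number is asymptotic to $(nh)^3/(6\prod w_i)$, which gives the last statement.
\end{proof}

\subsection{Milnor Fibres}

Embed a neighbourhood of $p_k$ in $\X$ into affine space, and let $B_k$ be its intersection with a small closed ball about $p_k$. Let $Y\cong\PP^3$ be a fibre of $\X$ very close to $X$. The \emph{Milnor fibre} at $p_k$ is $M_k=Y\cap B_k$. It is a compact oriented $6$-manifold with boundary, and its interior is Stein. By the Andreotti--Frankel theorem \cite[\S7]{Milnor} it has the homotopy type of a CW complex of dimension at most $3$. In particular $H_4(M_k;\ZZ)=0$ and $H_3(M_k;\ZZ)$ is torsion-free.

\begin{lem}\label{lem:divides}
The integer $h$ divides $g:=\prod_{k<l}g_{kl}$.
\end{lem}

\begin{proof}
Let $X^\circ\subset X$ and $Y^\circ\subset Y$ be the complements of the interiors of the $B_k$. The sheaf $\cO_X(g)$ is invertible away from the coordinate points. Its first Chern class on $X^\circ$ extends to a neighbourhood of $X^\circ$ in $\X$, and so defines $\xi\in H^2(Y^\circ;\ZZ)$.

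Choose $N>0$ such that $N\cH$ is Cartier. On $X^\circ$ we have $Nh\,c_1(\cO_X(g))=g\,c_1(\cO_\X(N\cH))$, and this relation persists on a smaller neighbourhood. Thus $Nh\,\xi=Ng\,H|_{Y^\circ}$, where $H$ is the hyperplane class of $Y$. Excision and Lefschetz duality give an exact sequence of groups with integer coefficients:
\[
0=\bigoplus_k H_4(M_k)\longrightarrow H^2(Y)\longrightarrow H^2(Y^\circ)\longrightarrow\bigoplus_k H_3(M_k).
\]
The image of $\xi$ in the last group is torsion, hence zero. So $\xi=eH|_{Y^\circ}$ for an integer $e$, and injectivity gives $he=g$.
\end{proof}

\subsection{The Graph of Singular Curves}

Every prime $p$ that divides a weight divides $h$. By Lemma~\ref{lem:divides} it then divides exactly two weights $w_k$ and $w_l$, and the $p$-adic valuations satisfy
\[
v_p(w_k)\geq v_p(h),\qquad v_p(w_l)\geq v_p(h),\qquad v_p(w_k)+v_p(w_l)=3v_p(h).
\]

\begin{defn}
For $k\neq l$ set:
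\[
a_{kl}=\prod_{p\mid g_{kl}}p^{\,v_p(w_k)-v_p(h)},\qquad q_{kl}=q_{lk}=a_{kl}a_{lk},\qquad A_k=\prod_{l\neq k}a_{kl}.
\]
Let $\Gamma$ be the graph with vertices $0,1,2,3$ and an edge $kl$ whenever $q_{kl}>1$. We draw an \emph{arrow} $k\to l$ whenever $a_{kl}>1$.
\end{defn}

The edges of $\Gamma$ correspond to the singular curves of $X$, and every edge carries one or two arrows. The six integers $q_{kl}=\gcd(w_k,w_l,h)$ are pairwise coprime, although $a_{kl}$ and $a_{lk}$ need not be coprime. We have:
\begin{equation}\label{eq:weights}
h=\prod_{k<l}q_{kl},\qquad w_k=A_k\prod_{l\neq k}q_{kl},\qquad A_k=\frac{w_k}{\gcd(w_k,h)}.
\end{equation}
Since $X$ is well-formed, $A_k$ divides another weight if and only if at most one arrow leaves $k$.

\subsection{Two Equations}

Set $r_k=w_k/h$ and $t_{kl}=t_{lk}=q_{kl}^2\,r_ir_j$. From \eqref{eq:weights} and the equality $r_ir_j=h/(w_kw_l)$ we get:
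\begin{equation}\label{eq:rt}
r_k=\frac{A_k}{q_{ij}\,q_{il}\,q_{jl}},\qquad
t_{kl}=\frac{q_{ij}}{a_{ki}\,a_{kj}\,a_{li}\,a_{lj}}.
\end{equation}

\begin{prop}[cf.~\cite{CL}]\label{prop:equations}
We have:
\begin{equation}\label{eq:VH}
\sum_k r_k=4\qquad\text{and}\qquad\sum_{k<l}t_{kl}=6.
\end{equation}
\end{prop}

\begin{proof}
The first equation is part of Lemma~\ref{lem:Hilbert}. By the residue theorem, the number of monomials of degree $nh$ is
\[
\sum_\zeta\zeta^{-nh}\operatorname*{Res}_{y=0}\frac{e^{nhy}\,dy}{\prod_k(1-\zeta^{w_k}e^{-w_ky})},
\]
where $\zeta$ runs over roots of unity. Each residue is a polynomial in $n$. The total is also a polynomial in $n$, so the terms with $\zeta^h\neq1$ sum to zero.

Put $\nu=n+2$, so that the total is $(\nu^3-\nu)/6$. The term $\zeta=1$ equals
\[
\operatorname*{Res}_{y=0}\frac{e^{\nu hy}\,dy}{\prod_k2\sinh(w_ky/2)}=\frac{\nu^3}{6}-\frac{\nu}{24}\sum_k r_k^2 .
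\]
A term with $\zeta^h=1$ and $\zeta\neq1$ is independent of $\nu$ unless the pole is double, that is, unless $\zeta\in\mu_{q_{kl}}$ for some $k<l$. In that case $\zeta^{w_j}=\zeta^{-w_i}$, and the coefficient of $\nu$ is $r_ir_j/|1-\zeta^{w_i}|^2$. Now $w_i$ is coprime to $q_{kl}$, and the sum of $|1-\zeta|^{-2}$ over the non-trivial $q$th roots of unity is $(q^2-1)/12$. Comparing coefficients of $\nu$ therefore gives
\[
\sum_{k<l}(q_{kl}^2-1)\,r_ir_j=\tfrac12\sum_k r_k^2-2.
\]
Adding the identity $\sum_{i<j}r_ir_j=8-\frac12\sum_k r_k^2$ gives the second equation.
\end{proof}

If $\Gamma$ has a vertex of valency at most one, we can eliminate two terms.

\begin{lem}\label{lem:leaf}
Suppose that $q_{03}=q_{13}=1$, and write $q=q_{01}$. Then:
\begin{equation}\label{eq:leaf}
(q^2-1)\,t_{01}=q^2\,(6-t_{23}-t_{02}-t_{12})-A_2(4q-A_2).
\end{equation}
\end{lem}

\begin{proof}
We have $r_2=A_2/q$ and $t_{03}+t_{13}=r_2(r_0+r_1)=r_2(4-r_2)-t_{01}/q^2$. Substitute this into the second equation in \eqref{eq:VH}.
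\end{proof}

\section{Solving the Equations}\label{sec:solving}

In this section we use only \eqref{eq:weights}--\eqref{eq:leaf} and the coprimality of the $q_{kl}$. Note that $0<r_k<4$ and $0<t_{kl}<6$.

\subsection{Stars}

We call $\Gamma$ a \emph{star} if some vertex lies on every edge. This includes the graph with no edges.

\begin{lem}\label{lem:star}
If $\Gamma$ is a star, then $X$ is of the form \eqref{eq:P2type} or \eqref{eq:Qtype}.
\end{lem}

\begin{proof}
Suppose that every edge contains the vertex $3$, and put $(a,b,c)=(a_{03},a_{13},a_{23})$. Then $r_3=A_3\in\{1,2,3\}$, so after reordering we may assume that $a_{30}=a_{31}=1$. Writing $A=A_3$, we have $h=Aabc$, and the weights are $(a^2,b^2,Ac^2,A^2abc)$. Their sum is $4h$, so
\[
a^2+b^2+Ac^2=A(4-A)\,abc.
\]
The cases $A=1$ and $A=2$ are \eqref{eq:P2type} and \eqref{eq:Qtype}. If $A=3$ then $3$ divides $a^2+b^2$, hence both $a$ and $b$, which is impossible.
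\end{proof}

\subsection{A Weight Equal to One}

\begin{prop}\label{prop:one}
If $w_0=1$, then $\Gamma$ is a star.
\end{prop}

\begin{proof}
Suppose not. Then $\Gamma$ is the triangle on $1,2,3$, so $h\geq2\cdot3\cdot5$. We have $r_1r_2r_3=1$ and $r_1+r_2+r_3=4-1/h$. Put $b_1=a_{21}a_{31}$, $b_2=a_{12}a_{32}$ and $b_3=a_{13}a_{23}$, so that $b_1b_2b_3=h$. Number the vertices so that $b_1\leq b_2\leq b_3$. The second equation in \eqref{eq:VH} reads:
\begin{equation}\label{eq:triangle}
\sum_{k=1}^3\frac1{r_k}+\sum_{k=1}^3\frac1{b_k}=6.
\end{equation}

Let $y\leq1$ be the smallest of $r_1,r_2,r_3$. The inequality of arithmetic and geometric means gives $y(4-y)^2>4$, so $y>0.29$. The first sum in \eqref{eq:triangle} is less than $1/y+y(4-y)$. This function is convex on $[0.29,1]$ and is less than $4.53$ at both endpoints. Hence $\sum1/b_k>1.47$.

If $b_1\geq2$ then $\sum1/b_k\leq\frac12+\frac12+\frac14$. So $b_1=1$, and then $b_2\geq a_{12}=q_{12}\geq2$. If $b_2\geq3$ then $\sum 1/b_k\leq1+\frac13+\frac1{10}<1.47$, because $b_2b_3\geq30$. Thus $b_2=q_{12}=2$ and $a_{31}=a_{32}=1$. It follows that $r_3=\frac12$, $r_1r_2=2$, $r_1+r_2=\frac72-\frac1h$ and $b_3=h/2$. Equation \eqref{eq:triangle} becomes $\frac{21}4+\frac3{2h}=6$. So $h=2$, a contradiction.
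\end{proof}

\subsection{The Largest Weight}

\begin{prop}\label{prop:largest}
If the largest weight is coprime to two of the others, then $\Gamma$ is a star.
\end{prop}

\begin{proof}
Let $w_3$ be the largest weight, so that $r_3\geq1$, and let $q_{03}=q_{13}=1$. If $q:=q_{01}$ equals $1$, then every edge contains the vertex $2$. Suppose that $q\geq2$.

We have $t_{01}=qA_2r_3<6$, and $A_2$ is coprime to $q$. Therefore $A_2=1$. Now $t_{23}=q$ and $t_{01}\geq q$, so $q=2$. Then $t_{02}+t_{12}=1/a_{01}+1/a_{10}=\frac32$, and \eqref{eq:leaf} gives $t_{01}=1$. This contradicts $t_{01}\geq q$.
\end{proof}

\subsection{At Most One Arrow from Each Vertex}

In this subsection we assume that at most one arrow leaves each vertex. Then $\Gamma$ has at most four edges. If it has exactly four, then each edge carries exactly one arrow and exactly one arrow leaves each vertex.

\begin{lem}\label{lem:square}
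The graph $\Gamma$ is not a cycle of length four.
\end{lem}

\begin{proof}
Otherwise we may take the arrows to be $0\to1\to2\to3\to0$. Put $(a,b,c,d)=(a_{01},a_{12},a_{23},a_{30})$. These integers are pairwise coprime and at least $2$. The second equation in \eqref{eq:VH} is
\[
\frac ba+\frac cb+\frac dc+\frac ad+\frac1{ac}+\frac1{bd}=6.
\]
Hence $a$ divides $bc+1$, and $r_0=a/(bc)\leq\frac76$. By symmetry $r_k\leq\frac76$ for all $k$. As $r_0r_2=1/(bd)\leq\frac16$, one of $r_0$ and $r_2$ is less than $\frac12$. So $r_0+r_2<2$, and similarly $r_1+r_3<2$. This contradicts $\sum r_k=4$.
\end{proof}

\begin{lem}\label{lem:paw}
The graph $\Gamma$ is not a triangle with one further edge.
\end{lem}

\begin{proof}
Otherwise we may take the arrows to be $0\to1\to2\to0$ and $3\to2$. Put $(a,b,c,d)=(a_{01},a_{12},a_{20},a_{32})$. Again these are pairwise coprime and at least $2$. We have $t_{01}=d/b$, $t_{23}=a/c$, $t_{02}=1/a$ and $t_{12}=1/c$. With $m=(a+1)/c$, equation \eqref{eq:leaf} is:
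\begin{equation}\label{eq:paw}
(a^2-1)\,\frac db=a^2(6-m)-a-c(4a-c).
\end{equation}
Since $c$ is coprime to $ab$, the number $m$ is an integer, and $m=t_{23}+t_{12}\leq5$. Reducing \eqref{eq:paw} modulo $c$ and using $a\equiv-1$, we find that $c$ divides $7-m$. As $a=mc-1\geq2$, this leaves seven cases:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
(m,c)&(1,3)&(1,6)&(2,5)&(3,2)&(3,4)&(4,3)&(5,2)\\ \hline
a&2&5&9&5&11&11&9\\
d/b&1&3/2&2&17/12&8/5&9/10&1/20
\end{array}
\]
In each case either $b=1$ or $bd$ is not coprime to $c$, a contradiction.
\end{proof}

\begin{lem}\label{lem:path}
The graph $\Gamma$ is not a path with three edges.
\end{lem}

\begin{proof}
Suppose that the edges are $01$, $02$ and $23$.

First suppose that an arrow goes from an inner vertex to an end of the path, say $2\to3$. This forces $0\to2$ and $1\to0$, with $a_{20}=a_{01}=1$. Put $f=a_{10}$ and $e=a_{23}$. Then $t_{23}=f$, $t_{02}=1/e$ and $t_{12}=1/(ef)$, and $t_{01}=q_{23}/a_{02}$ in lowest terms. Equation \eqref{eq:leaf} is
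\[
(f^2-1)\,t_{01}=f^2(6-f)-\frac{f(f+1)}e-e(4f-e).
\]
Here $2\leq f\leq5$. The integer $e\geq2$ is coprime to $fa_{02}$, so it divides $f+1$. Of the seven possible pairs $(f,e)$, only $(3,2)$ makes the right-hand side positive. It gives $t_{01}=\frac18$, which contradicts $q_{23}\geq2$.

So $a_{01}=a_{23}=1$. Put $f=a_{10}$, $d=a_{32}$, $x=a_{02}$ and $s=a_{20}$. By symmetry we may assume that $f>d\geq2$. Write:
\[
r=r_0=\frac xd,\qquad U=\frac1{r_2}=\frac fs,\qquad P=r_0r_2=\frac rU,\qquad\theta=\frac{d^2}{f^2}\in(0,1),
\]
and set
\[
c=x^2-4xd+d^2=y^2-3d^2,\qquad\text{where } y=x-2d.
\]
By \eqref{eq:rt} we have $r_1=1/(Pd^2)$ and $r_3=\theta/(Pd^2)$, and
\[
t_{01}=\frac1r,\quad t_{23}=U,\quad t_{02}=1,\quad t_{13}=P,\quad t_{03}=r_1r_2=\frac1{xd},\quad t_{12}=r_0r_3.
\]
We will use three identities:
\begin{align}
d^2(1-P)&=c+U(1+\theta),\label{eq:A}\\
(d^2-1)(U-r)&=(r-1)(c+r+1)/r,\label{eq:B}\\
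d^2(4-P)(P-1)&=(r_2-1/P)+\theta\,(r_0-1/P).\label{eq:C}
\end{align}
Equation \eqref{eq:A} is $\sum r_k=4$, multiplied by $d^2r$. Equation \eqref{eq:B} is \eqref{eq:leaf} after the relabelling $0\leftrightarrow2$, $1\leftrightarrow3$. For \eqref{eq:C}, multiply $\sum t_{kl}=6$ by $d^2P$ and substitute $r_0+r_2=4-r_1-r_3$.

Since $x$ is coprime to $d\geq2$, we have $r\neq1$, and $y$ is non-zero and coprime to $d$. Clearly $c\neq0$. Reduction modulo $3$ shows that $c\notin\{-1,-4,-7,-10\}$. Reduction modulo $9$ shows that $c\notin\{-6,-9\}$. Reduction modulo $5$ and modulo $8$ shows that $c\notin\{-5,-8\}$. Thus:
\[
c\geq1,\qquad\text{or}\qquad c\in\{-2,-3\},\qquad\text{or}\qquad c\leq-11.
\]

\emph{Case 1: $r<1$.} If $c\geq1$, then \eqref{eq:A} gives $P<1$, that is, $U>r$. But \eqref{eq:B} gives $U<r$. So $m:=-c\geq2$. Now \eqref{eq:B} gives $U>r$, and then \eqref{eq:A} gives $U>m/2$.

If $d=2$ then $x=1$ and $m=3$, and \eqref{eq:B} gives $U=1<m/2$. So $d\geq3$. As $c<0$ we have $r>2-\sqrt3$, and hence $(1-r)/r<3$. By \eqref{eq:B},
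\[
\tfrac m2-r<U-r<\tfrac38(m-1-r).
\]
This says that $m+3<5r$, which is false.

\emph{Case 2: $r>1$ and $c\geq-3$.} We have $(r-2)^2=3+c/d^2\geq\frac94$. So $r\geq\frac72$ and $c+r\geq\frac12$. Equation \eqref{eq:B} gives $U>r$. Combining \eqref{eq:A} and \eqref{eq:B} we get
\[
c+r<d^2(1-P)=\frac{d^2(U-r)}U<\frac43\cdot\frac{r-1}{r^2}\,(c+r+1)\leq\frac{c+r+1}3.
\]
Hence $c+r<\frac12$, a contradiction.

\emph{Case 3: $r>1$ and $c\leq-11$.} Equation \eqref{eq:B} gives $U<r$, so $P>1$. Since $r_0+r_2<4$ we have $P<4$. As $r_0>1/P$, equation \eqref{eq:C} gives:
\begin{equation}\label{eq:upper}
d^2(4-P)(P-1)<4-2/P<\tfrac72.
\end{equation}
On the other hand \eqref{eq:A}, together with $U<4/P$, gives
\[
d^2(P-1)>11-8/P\qquad\text{and}\qquad d^2(4-P)=y^2+U(1+\theta)>1+1/r_2.
\]
The function $(11-8/P)(4-P)$ is concave, and exceeds $\frac72$ at $P=1$ and at $P=\frac{18}5$. So \eqref{eq:upper} forces $P>\frac{18}5$. But then $r_2(4-r_2)>\frac{18}5$, so $r_2<\frac83$. The left-hand side of \eqref{eq:upper} therefore exceeds $\frac{11}8\cdot\frac{13}5>\frac72$, a contradiction.
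\end{proof}

\begin{prop}\label{prop:functional}
If at most one arrow leaves each vertex, then $\Gamma$ is a star.
\end{prop}

\begin{proof}
There are five graphs on four vertices that have at most four edges and are not stars. The triangle has an isolated vertex, whose weight is $1$ by \eqref{eq:weights}, so it is excluded by Proposition~\ref{prop:one}. The pair of disjoint edges is excluded by Proposition~\ref{prop:largest}. The other three are excluded by Lemmas~\ref{lem:square}--\ref{lem:path}.
\end{proof}

\section{Smoothings without Vanishing Three-Cycles}\label{sec:Milnor}

We now relate the arrows leaving the vertex $k$ to the topology of $M_k$. As in the theory of surface singularities \cite{LW,KSB}, we compare the Euler characteristics of the Milnor fibre and of a cyclic cover. The boundary of the Milnor fibre is computed from the monodromy along the singular curves, as in Siersma's work on non-isolated singularities \cite{Siersma}.

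\subsection{The Cyclic Cover}

Fix $k$, and abbreviate $A=A_k$, $M=M_k$ and $q_l=q_{kl}$. By \eqref{eq:weights}, $A$ is the order of $\cO_X(h)$ in the local class group at $p_k$. By Lemma~\ref{lem:Hilbert} and Nakayama's lemma, $A\cH$ is Cartier at $p_k$. Over a small analytic neighbourhood of $p_k$ in $\X$, form the cyclic cover
\[
\cU=\operatorname{Spec}\bigoplus_{n=0}^{A-1}\cO_\X(n\cH),
\]
with group $G=\mu_A$. It is \'etale over the smooth fibres of $\X$. So $G$ acts freely on the preimage $\tM$ of $M$, and $M=\tM/G$.

By Lemma~\ref{lem:Hilbert} again, the central fibre of $\cU$ is the germ at the origin of
\[
V=\CC^3\big/\textstyle\prod_{l\neq k}\mu_{q_l}.
\]
Here $\mu_{q_l}$ fixes the coordinate $x_l$ and acts on the other two coordinates by mutually inverse faithful characters. Thus $V$ is singular exactly along the axes with $q_l>1$. There are monomial coordinates in which
\[
V\cap\{x_l\neq0\}=\bigl\{(x,u,v,z)\in\CC^\times\times\CC^3:uv=z^{q_l}\bigr\},
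\]
and $G$ acts diagonally on these coordinates.

Suppose that $q_l>1$, and consider a small circle $S_l=\{|x|=\epsilon\}$ on the $l$th axis. On an invariant Stein neighbourhood of $S_l$ in $\cU$, lift $x,u,v,z$ to eigenfunctions for $G$. Together with $t$, they embed $\cU$ near $S_l$ as a hypersurface. The equivariant Morse lemma with parameters and Weierstrass preparation put its equation in the form
\[
uv=F_l(x,z,t),
\]
where $F_l$ is an eigenfunction for $G$ and is a monic polynomial of degree $q_l$ in $z$.

The fibres with $t\neq0$ are smooth, so the discriminant of $F_l$ is not identically zero. Choose $\epsilon$ so that the leading coefficient in $t$ of the discriminant has no zero on $S_l$. For small $t\neq0$ the set
\[
R_l=\{(x,z):|x|=\epsilon,\ F_l(x,z,t)=0\}
\]
is then a $G$-equivariant covering of $S_l$ of degree $q_l$. Let $\Pi_l$ be the $G$-set of connected components of $R_l$.

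\begin{lem}\label{lem:boundary}
We have $H^0(\partial\tM;\CC)=\CC$ and $H^1(\partial\tM;\CC)=0$. As a representation of $G$,
\[
H^2(\partial\tM;\CC)\cong\bigoplus_{l\,:\,q_l>1}\CC^{\Pi_l}/\CC,
\]
where $\CC\subset\CC^{\Pi_l}$ denotes the constant functions.
\end{lem}

\begin{proof}
The cohomology of $\partial\tM$ is the hypercohomology of the link $K$ of $V$ with coefficients in the complex $\psi_t\CC$ of nearby cycles. At a point of $K$ outside the circles $S_l$, the local Milnor fibre is contractible.

At a point $x\in S_l$, the local Milnor fibre is homotopy equivalent to the smooth surface $\{uv=F_l(x,z,t)\}$, which is a wedge of $q_l-1$ two-spheres. A path between two roots of $F_l$ determines a sphere in this surface, swept out by the circles $|u|=|v|$. This identifies $H^2$ of the surface with the space of functions on the set of roots, modulo constants. The identification is compatible with moving $x$ and with the action of $G$, because both preserve the orientation of the circles given by $\arg u$.

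So on $K$ the complex $\psi_t\CC$ has two non-zero cohomology sheaves. One is the constant sheaf in degree $0$. The other, in degree $2$, is a local system on $\bigcup S_l$ whose space of sections over $S_l$ is $\CC^{\Pi_l}/\CC$. The link $K$ is the quotient of $S^5$ by a finite subgroup of $U(3)$, so it is a rational homology sphere. The lemma now follows from the hypercohomology spectral sequence.
\end{proof}

\subsection{The Index at a Coordinate Point}

\begin{prop}\label{prop:local}
If $b_3(M_k)=0$, then $A_k$ divides $q_{kl}$ for some $l$. In particular at most one arrow leaves the vertex $k$.
\end{prop}

\begin{proof}
We may assume that $A>1$. In what follows $l$ runs over the indices with $q_l>1$. Let $n_l$ be the number of orbits of $G$ on $\Pi_l$, and let $n_l^*$ be the number of free orbits.

The space $\tM$ has no homology above degree $3$. By Lefschetz duality, $H^j(\tM)=H^j(\partial\tM)$ for $j\leq1$, and there is an exact sequence of representations of $G$:
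\begin{equation}\label{eq:pair}
0\longrightarrow H^2(\tM;\CC)\longrightarrow H^2(\partial\tM;\CC)\longrightarrow H_3(\tM;\CC).
\end{equation}
Since $G$ acts freely on $\tM$, each isotypic component of $H^\bullet(\tM;\CC)$ has Euler characteristic equal to $e(M)$, the Euler characteristic of $M$.

For the trivial character the last term of \eqref{eq:pair} is $H_3(M;\CC)=0$. Lemma~\ref{lem:boundary} then gives:
\[
e(M)=1+\sum_l(n_l-1).
\]
Now let $\chi$ be a faithful character of $G$. It does not occur in $H^0(\tM)$ or $H^1(\tM)$. It occurs in the permutation representation on an orbit if and only if that orbit is free, and then it occurs once. Hence:
\[
e(M)=\dim H^2(\tM)_\chi-\dim H^3(\tM)_\chi\leq\sum_l n_l^*.
\]
Comparing these, we see that $n_l^*=n_l$ for some $l$. So $G$ acts freely on $\Pi_l$. Components of $R_l$ in the same orbit have the same degree over $S_l$, and the degrees add up to $q_l$. Therefore $A$ divides $q_l$.

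For $i\neq l$ the factor $a_{ki}$ of $A$ is coprime to $q_{kl}$, so it equals $1$.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:Hilbert} shows that $h$ is an integer. By Lemma~\ref{lem:star} it suffices to show that $\Gamma$ is a star. In cases (a), (b) and (c) this follows from Propositions~\ref{prop:one}, \ref{prop:largest} and~\ref{prop:functional} respectively.

Assume (d), and suppose that two arrows leave the vertex $k$. Then two singular curves meet at $p_k$. Moreover $A_k$ has two distinct prime factors, so it does not divide $4$, and $\omega_X=\cO_X(-4h)$ is not invertible at $p_k$. By hypothesis $b_3(M_k)=0$, which contradicts Proposition~\ref{prop:local}. Thus (d) implies (c).
\end{proof}

The varieties \eqref{eq:P2type} and \eqref{eq:Qtype} all have $\QQ$-Gorenstein smoothings to $\PP^3$ \cite{DeVleming,DLT}. We therefore obtain:

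\begin{cor}\label{cor:one}
A well-formed weighted projective threefold with a weight equal to $1$ has a $\QQ$-Gorenstein smoothing to $\PP^3$ if and only if it is
\[
\PP(1,b^2,c^2,bc)\ \text{ with }\ 1+b^2+c^2=3bc,
\]
or
\[
\PP(1,b^2,2c^2,4bc)\ \text{ with }\ 1+b^2+2c^2=4bc.
\]
\end{cor}

The first series begins $\PP^3$, $\PP(1,1,2,4)$, $\PP(1,4,10,25)$, $\PP(1,25,65,169)$. The second begins $\PP(1,1,2,4)$, $\PP(1,2,9,12)$, $\PP(1,9,50,60)$, $\PP(1,50,289,340)$.

\begin{rmk}\label{rmk:remaining}
In a counterexample to DeVleming's conjecture, every weight would exceed $1$ and the largest weight would share factors with at least two others. There would also be a vertex $k$ from which two arrows leave, and every smoothing to $\PP^3$ would have $b_3(M_k)>0$. We do not know how to exclude this.

The proof of Proposition~\ref{prop:local} is local. So it would be enough to show that, for such a vertex, the germ $V$ has some $G$-equivariant smoothing with $G$ acting freely on the Milnor fibre $\tM$ and $b_3(\tM/G)=0$.
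\end{rmk}

\end{document}
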